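\documentclass[11pt,a4paper]{article}
\usepackage[american]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BK}{{\mathbb K}}
\newcommand{\BN}{{\mathbb N}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\rme}{{\mathrm e}}
\newcommand{\rmi}{{\mathrm i}}
\newcommand{\dG}{{\mathrm d}\Gamma}
\newcommand{\HBF}{H^{\mathrm{BF}}}
\newcommand{\HS}{{\mathrm{HS}}}
\newcommand{\op}{{\mathrm{op}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
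\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{A Short Derivation of the Bogoliubov-Fr\"ohlich Dynamics in the
Large-Volume Mean-Field Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We study one impurity in a Bose gas of density $\rho$ that initially fills a
volume $\Lambda$ in $\BR^3$. Lampart, Pickl and Spruck showed that, for
$\Lambda=\rho^\alpha\to\infty$ with $\alpha<1/3$, the suitably transformed
many-body evolution converges in norm to the evolution under the
translation-invariant Bogoliubov-Fr\"ohlich Hamiltonian. We give a short proof
of this theorem, under slightly weaker hypotheses. It tests the Schr\"odinger
equation against a fixed core of the limiting Hamiltonian, and needs neither a
finite-volume polaron dynamics nor a localization estimate for the impurity.

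\tableofcontents

\section{Introduction}

An impurity, or tracer, that moves through a Bose-Einstein condensate emits and
absorbs sound waves. The Bogoliubov-Fr\"ohlich Hamiltonian models this by a
linear coupling of the tracer to the phonons of Bogoliubov's theory
\cite{Bog47}. This article concerns the derivation of that model from the
many-body Schr\"odinger equation.

On the unit torus, the excitation spectrum was treated by My\'sliwy and
Seiringer in the mean-field scaling \cite{MySe20} and by Lampart and Triay in
the Gross-Pitaevskii scaling \cite{LaTr25}. Lampart and Pickl derived the
mean-field dynamics there \cite{LaPi22}. For a gas without tracer, joint limits
of large volume and density were analyzed in \cite{DeNa14,DFPP16,PPS20}; see
\cite{Fer26} for the Hartree approximation when the volume diverges first. The
work closest to ours is that of Lampart, Pickl and Spruck \cite{LPS26}. Their
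main theorem \cite[Theorem~2.2]{LPS26} obtains the translation-invariant
Bogoliubov-Fr\"ohlich dynamics on $\BR^3$ in such a joint limit.

The proof in \cite{LPS26} passes through two volume-dependent polaron dynamics.
To compare them, it propagates high moments of the position and momentum of the
tracer and of the phonon number, uniformly in the volume. Here we prove the
same theorem directly. The argument is shorter for three reasons.
\begin{description}
\item[1. Fixed Test Vectors.] It suffices to verify the limiting equation
weakly on a core. We use vectors with finitely many phonons and compact support
in the tracer variable. They are never evolved with the coupled dynamics, so
they stay localized, and all estimates may be local in the tracer position.
This removes the intermediate dynamics and the localization theorem
\cite[Sections~4.2 and C.3]{LPS26}, and reduces the one-particle analysis of
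\cite[Section~C.4]{LPS26} to one use of Duhamel's formula.
\item[2. The Interaction as a Square.] After the mean field is subtracted, the
pair interaction is an integral of squares of density fluctuations, and the
tracer couples to one such fluctuation. A single bound on a one-body operator
then replaces the term-by-term treatment of the excitation Hamiltonian in
\cite[Sections~3.1 and C.1]{LPS26}.
\item[3. Flatness at One Point.] The condensate must stay flat near the origin.
We obtain this from a Gr\"onwall inequality for its Taylor coefficients at the
origin, in place of the inductions on weighted norms in
\cite[Appendices~A and B]{LPS26}.
\end{description}

Several of the underlying ideas are known. Reduction to a core is the principle
of Trotter's approximation theorem \cite{Tro58}, and a weak-limit argument for
the excitation dynamics appears in \cite{LNS15}. Density fluctuations were used
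as variables by Bogoliubov and Zubarev \cite{BoZu55}, and completing the square
is a familiar way to bound the energy from below, see e.g.\ \cite{GrSe13}. As
in \cite{PPS20,LPS26}, we evaluate the remainder on states with roughly
$\Lambda$ excitations. The comparison of the Hartree flow with the flow without
kinetic energy comes from \cite{DFPP16}. No result of \cite{LPS26} enters the
proofs.

\subsection{The Model}

\paragraph{Microscopic Hamiltonian.}
Let $V,W$ be real, even Schwartz functions on $\BR^3$ with $\widehat V\geq0$,
where $\widehat V(p)=(2\pi)^{-3/2}\int\rme^{-\rmi py}V(y)dy$. A tracer of mass
$m>0$ and $N=\rho\Lambda$ bosons evolve with
\begin{equation}\label{eq:H}
H_\rho=-\frac{\Delta_x}{2m}-\sum_{j=1}^N\frac{\Delta_{y_j}}2
+\frac1\rho\sum_{i<j}V(y_i-y_j)+\frac1{\sqrt\rho}\sum_{j=1}^NW_x(y_j)
\end{equation}
on $L^2(\BR^3_x,L^2_{\rm s}(\BR^{3N}))$, where $W_x(y)=W(x-y)$.

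\paragraph{Effective Hamiltonian.}
Let $\cF$ be the bosonic Fock space over $L^2=L^2(\BR^3)$, with number operator
$\cN$ and field operators $\Phi(f)=a(f)+a^*(f)$. We regard
\[
\omega(p)=\sqrt{\tfrac{p^4}4+(2\pi)^{3/2}p^2\widehat V(p)}\,,\qquad
\tau(p)=\sqrt{\tfrac{p^2}{2\omega(p)}}\leq1
\]
as Fourier multipliers. They map real functions to real functions. The
Bogoliubov-Fr\"ohlich Hamiltonian on $L^2(\BR^3_x,\cF)$ is
\begin{equation}\label{eq:HBF}
\HBF=H_0+\Phi(\tau W_x)\,,\qquad H_0=-\frac{\Delta_x}{2m}+\dG(\omega)\,.
\end{equation}
Since $\omega^{-1/2}\tau\leq\sqrt2/|p|$, we have $\omega^{-1/2}\tau W\in L^2$,
so the coupling is infinitesimally $H_0$-bounded. By the Kato-Rellich theorem,
$\HBF$ is self-adjoint on $D(H_0)$ and has the core
\[
\cD=\operatorname{span}\big\{\zeta\otimes\xi\ \big|\ \zeta\in C_c^\infty(\BR^3),\
\xi\in D(\dG(\omega))\text{ a finite-particle vector}\big\}\,.
\]

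\subsection{The Condensate}
Fix $\eta\in H^\infty(\BR^3)$ with $\|\eta\|_2=1$. The condensate
$\varphi\in C^1(\BR,H^\infty)$ is the solution of the Hartree equation
\begin{equation}\label{eq:Hartree}
\rmi\partial_t\varphi_t=h_t\varphi_t\,,\qquad
h_t=-\frac\Delta2+V*|\varphi_t|^2-\mu_t\,,\qquad
\varphi_0(y)=\eta(\Lambda^{-1/3}y)\,,
\end{equation}
with $\mu_t=\frac1{2\Lambda}\int|\varphi_t|^2\,V*|\varphi_t|^2$. We write $S_t$
for the unitary propagator of $h_t$. Then $\varphi_t=S_t\varphi_0$ and
$\|\varphi_t\|_2^2=\Lambda$.

\subsection{The Excitations}

\paragraph{Excitation Map.}
Set $Q_t=1-\Lambda^{-1}|\varphi_t\rangle\langle\varphi_t|$ and
$a_0=a(\Lambda^{-1/2}\varphi_t)$, and let
$\cF_{+,t}=\cF(\{\varphi_t\}^\perp)=\ker a(\varphi_t)$. The excitation map of
\cite{LNSS15} is the isometry $U_t:L^2_{\rm s}(\BR^{3N})\to\cF$ whose adjoint
vanishes on $\cF_{+,t}^\perp$ and satisfies
\begin{equation}\label{eq:U}
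U_t^*\xi=\sum_{j=0}^N\frac{(a_0^*)^{N-j}}{\sqrt{(N-j)!}}\,\xi^{(j)}\,,
\qquad\xi\in\cF_{+,t}\,.
\end{equation}
Put $b=(1-\cN/N)_+^{1/2}$. For $f\perp\varphi_t$ and bounded $A=Q_tAQ_t$, the
commutation relations give the following identities on $\cF_{+,t}$ (see
\cite[Section~4.1]{LNS15}):
\begin{equation}\label{eq:rules}
\begin{gathered}
a^*(f)a_0U_t^*=\sqrt N\,U_t^*a^*(f)b\,,\qquad
a_0^*a(f)U_t^*=\sqrt N\,U_t^*b\,a(f)\,,\\
\dG(A)U_t^*=U_t^*\dG(A)\,.
\end{gathered}
\end{equation}
On sectors with more than $N$ particles, both sides of each identity vanish.

\paragraph{Bogoliubov Maps.}
A Bogoliubov map is a bounded, invertible, real-linear operator $Z$ on $L^2$
that preserves $\Im\langle\cdot,\cdot\rangle$. We split it into its linear and
antilinear parts $Z_\pm=\frac12(Z\mp\rmi Z\rmi)$. Adjoints and Hilbert-Schmidt
norms of real-linear operators refer to $\Re\langle\cdot,\cdot\rangle$. The
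defining property means that $Z^{-1}=-\rmi Z^*\rmi=Z_+^*-Z_-^*$, and hence
\begin{equation}\label{eq:symplectic}
\|Z^{-1}\|_\op=\|Z\|_\op\,,\qquad Z_+^*Z_+=1+Z_-^*Z_-\,,\qquad
Z_+Z_-^*=Z_-Z_+^*\,.
\end{equation}
A unitary $U_Z$ on $\cF$ implements $Z$ if
$U_Za(f)U_Z^*=a(Z_+f)+a^*(Z_-f)$ for all $f$, or equivalently
$U_Z\Phi(f)U_Z^*=\Phi(Zf)$.

\paragraph{Bogoliubov Dynamics.}
The Bogoliubov Hamiltonian is $\dG(h_t)+\BK_t$, where
\[
\BK_t=\dG(K_1)+\frac12\Big(\iint K_2(y,y')a_y^*a_{y'}^*\,dy\,dy'
+\mathrm{h.c.}\Big)\,.
\]
Here $K_1f=Q_t\varphi_tV*(\overline{\varphi_t}Q_tf)$, and $K_2$ is the image of
$\varphi_t(y)V(y-y')\varphi_t(y')$ under $Q_t\otimes Q_t$. We use two standard
facts, both for fixed $\Lambda$. First, this Hamiltonian has a strongly
continuous unitary propagator $B_t$, with $B_0=1$, which solves the
Schr\"odinger equation weakly for data in the form domain of $\dG(1-\Delta)$
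\cite[Theorem~7]{LNS15}. Second, $B_t$ implements the Bogoliubov map $\cV_t$
determined by $\cV_0=1$ and
\begin{equation}\label{eq:V}
\partial_t\cV_t=(-\rmi h_t+A_t)\cV_t\,,\qquad
A_tf=-\rmi(K_1f-K_2\bar f)=2Q_t\varphi_tV*\Im(\overline{\varphi_t}Q_tf)\,,
\end{equation}
see \cite[Lemma~4.8]{BPPS22}.

\section{Main Result}

\subsection{Convergence to the Bogoliubov-Fr\"ohlich Dynamics}

The initial state may contain a number of excitations that diverges with the
volume. They are removed by a Bogoliubov transformation of the following kind.

\begin{condition}[Initial Bogoliubov Maps]\label{con:Z}
A family $Z=Z^\Lambda$ of implementable Bogoliubov maps satisfies this
condition with growth rate $\epsilon$ if
\begin{itemize}
\item[i)] $\|Z\|_\op\leq C\Lambda^\epsilon$ and
$\|ZZ^*-1\|_\HS\leq C\Lambda^{1/2+\epsilon}$,
\item[ii)] $U_Z^*\cF_{+,0}\subset\cF_{+,0}$,
\item[iii)] $Z(\Re f+\rmi\tau^2\Im f)\to\tau f$ as $\Lambda\to\infty$, for
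every $f\in L^2$.
\end{itemize}
\end{condition}

\begin{theorem}[Effective Dynamics in Infinite Volume]\label{thm:main}
Let $V,W$ be real, even Schwartz functions with $\widehat V\geq0$. Let
$0<\epsilon<1/2$ and $k\in\BN$, and let $\Lambda,\rho\to\infty$ with
$N=\rho\Lambda\in\BN$ in such a way that
\begin{equation}\label{eq:scaling}
\Lambda^{3+6\epsilon}/\rho\to0\,,\qquad\rho\,\Lambda^{-2k/3}\to0\,.
\end{equation}
\begin{itemize}
\item[i)] (Condensate) Let $\eta\in H^\infty(\BR^3)$ satisfy $\|\eta\|_2=1$,
$\eta(0)=1$ and $\partial^\beta\eta(0)=0$ for $1\leq|\beta|<k$.
\item[ii)] (Initial state) Let $Z$ satisfy Condition~\ref{con:Z} with growth
rate $\epsilon$, and let $\psi_0^\Lambda\in L^2(\BR^3,L^2_{\rm s}(\BR^{3N}))$
be such that $U_ZU_0\psi_0^\Lambda\to\psi_0^\infty$ in $L^2(\BR^3,\cF)$.
\end{itemize}
Set $\nu_t=\int_0^t(\rho^{1/2}\int W-\mu_s)\,ds$ and
\begin{equation}\label{eq:Psi}
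\Psi_t=\rme^{\rmi\nu_t}\rme^{-\rmi t\dG(\omega)}U_ZB_t^*U_t
\rme^{-\rmi tH_\rho}\psi_0^\Lambda\,.
\end{equation}
Then, for every $T\geq0$,
\[
\sup_{t\in[-T,T]}\big\|\Psi_t-\rme^{-\rmi t\HBF}\psi_0^\infty\big\|\to0\,.
\]
\end{theorem}

\begin{rem}[Comparison of the Hypotheses]
Theorem~\ref{thm:main} contains \cite[Theorem~2.2]{LPS26}. That theorem assumes
$\rho=\Lambda^{1/\alpha}$ and $k=2n$, with
\[
0<\alpha<\tfrac13\,,\qquad
0<\epsilon<\min\big\{\tfrac1{24},\tfrac1{6\alpha}-\tfrac12\big\}\,,\qquad
n>\tfrac94\big(\tfrac1\alpha-2\big)\,.
\]
These imply $3+6\epsilon<1/\alpha<3/\alpha-6<2k/3$, and so \eqref{eq:scaling}.

In \cite{LPS26}, Bogoliubov maps are written as block matrices on
$L^2\oplus JL^2$, where $Jf=\langle f,\cdot\rangle$. The matrix of $Z$ is its
complexification $f\oplus Jf\mapsto Zf\oplus JZf$, so the norms in
Condition~\ref{con:Z}~i) are the same in both notations. The map that
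diagonalizes the infinite-volume Bogoliubov flow becomes
$\cT f=\tau\Re f+\rmi\tau^{-1}\Im f$, and the diagonalized flow is implemented
by $\rme^{-\rmi t\dG(\omega)}$. Part~iii) is the strong convergence
$(Z-\cT)\cT^{-1}\tau\to0$. Thus Condition~\ref{con:Z} is a part of
\cite[Condition~2.1]{LPS26}, for which examples are given in
\cite[Appendix~D]{LPS26}. We do not need its other two requirements, on
commutators with translations and on the form domain of $\dG(1-\Delta)$, nor
the assumption $\widehat V(0)>0$.

The quantitative finite-volume approximation \cite[Theorem~2.12]{LPS26}, from
which the limit is deduced there, is a separate statement. We bypass it and do
not reprove it.
\end{rem}

The theorem follows from a weak form of the limiting equation, which we prove
in Section~\ref{sec:limit}.

\begin{prop}[Limiting Equation on the Core]\label{prop:weak}
Under the assumptions of Theorem~\ref{thm:main}, let $\chi\in\cD$. Then
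$t\mapsto\langle\chi,\Psi_t\rangle$ is continuously differentiable and
\[
\sup_{t\in[-T,T]}\big|\rmi\partial_t\langle\chi,\Psi_t\rangle
-\langle\HBF\chi,\Psi_t\rangle\big|\to0\,.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $H=\HBF$ and $\psi=\psi_0^\infty$. We have $\Psi_0\to\psi$ and
$\|\Psi_t\|=\|\Psi_0\|$, so that
\begin{equation}\label{eq:norm}
\|\Psi_t-\rme^{-\rmi tH}\psi\|^2=\|\Psi_0-\psi\|^2
-2\Re\big(\langle\rme^{-\rmi tH}\psi,\Psi_t\rangle
-\langle\psi,\Psi_0\rangle\big)\,.
\end{equation}
Given $\delta>0$, let $\psi_l$ be the spectral component of $\psi$ for $H$ in
$[l\delta,(l+1)\delta)$, $l\in\mathbb Z$. The vectors $(H-l\delta)\psi_l$ are
orthogonal and have norm at most $\delta\|\psi_l\|$. Keep a large finite number
of the $\psi_l$ and approximate each in the graph norm by some $\chi_l\in\cD$.
This yields a finite sum $\zeta_t=\sum_l\rme^{-\rmi tl\delta}\chi_l$,
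independent of $\Lambda$, with
\[
\|\zeta_0-\psi\|\leq\delta\,,\qquad
\sup_t\|(H-\rmi\partial_t)\zeta_t\|\leq\delta(\|\psi\|+1)\,.
\]
Duhamel's formula gives $\|\zeta_t-\rme^{-\rmi tH}\psi\|\leq C\delta$ on
$[-T,T]$, with $C$ independent of $\delta$. Proposition~\ref{prop:weak},
applied to each $\chi_l$, gives
\[
\rmi\partial_t\langle\zeta_t,\Psi_t\rangle
=\langle(H-\rmi\partial_t)\zeta_t,\Psi_t\rangle+o(1)
\]
uniformly on $[-T,T]$. After integration in $t$, we see that \eqref{eq:norm} is
at most $C\delta+o(1)$, uniformly on $[-T,T]$. Let $\Lambda\to\infty$ and then
$\delta\to0$.
\end{proof}

\subsection{Notation}
\begin{enumerate}
\item The assumptions of Theorem~\ref{thm:main} are in force from now on. All
estimates are for $|t|\leq T$ and sufficiently large $\Lambda$. Constants $C$
do not depend on $t$, $\Lambda$ or $\rho$.
\item Scalar products are antilinear in the first entry, and $\Gamma(A)$ acts
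as $A^{\otimes j}$ on the $j$-particle sector. Operators on the bosons act on
the full space pointwise in $x$.
\item An operator $R$ on $\cF$ is called \emph{banded} if it changes the
particle number by at most two. If such an $R$ has norm at most $\gamma(j)$ on
the $j$-particle sector, then $\|R\xi\|\leq5\|\gamma(\cN)\xi\|$, as one sees by
splitting it into its five diagonals.
\end{enumerate}

\section{Bogoliubov Approximation by Density Fluctuations}

In this section we move the interaction through the excitation map and bound
the remainder. The only property of the condensate we need is
$\|\varphi_t\|_\infty\leq C$, which is proved independently in
Lemma~\ref{lem:flat}.

\subsection{Identification of the Remainder}

Define the bounded multiplication operators $G_t$ and $w_t$ by
\[
H_\rho=-\frac{\Delta_x}{2m}+\dG(h_t)+G_t\,,\qquad
w_t(x)=\rho^{1/2}\,W*(|\varphi_t|^2-1)(x)\,.
\]

\begin{prop}[Transformed Interaction]\label{prop:G}
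For each $x\in\BR^3$ there is an operator $R_t$ on $D(\cN^2)$ such that
\begin{equation}\label{eq:G}
G_tU_t^*\xi=U_t^*\big(\BK_t+\Phi(Q_tW_x\varphi_t)+\dot\nu_t+w_t(x)+R_t\big)\xi
\end{equation}
for all $\xi\in\cF_{+,t}\cap D(\cN^2)$. Uniformly in $x$, it satisfies
\begin{equation}\label{eq:R}
\|R_t\xi\|\leq C\rho^{-1/2}\|(\cN+\Lambda)^{3/2}\xi\|
+C\rho^{-1}\|(\cN+\Lambda)^2\xi\|\,.
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:G}]
We omit the index $t$. For a bounded real function $f$, define the density
fluctuation
\[
X(f)=\rho^{-1/2}\sum_{j=1}^N\tilde f(y_j)\,,\qquad
\tilde f=f-\Lambda^{-1}\int f|\varphi|^2\,.
\]

\emph{Step 1: Completing the square.}
Let $c_p(y)=\cos(py)+\sin(py)$ and
$d\sigma(p)=(2\pi)^{-3/2}\widehat V(p)\,dp$. The measure $\sigma$ is positive,
finite and even, and $V(y-y')=\int c_p(y)c_p(y')\,d\sigma(p)$. Therefore
\[
\frac12\int X(c_p)^2d\sigma(p)=\frac1{2\rho}\sum_{i,j=1}^NV(y_i-y_j)
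-\sum_{j=1}^N\big(V*|\varphi|^2(y_j)-\mu\big)\,.
\]
The terms with $i=j$ add up to $\Lambda V(0)/2$, so
\begin{equation}\label{eq:square}
G=\frac12\int X(c_p)^2d\sigma(p)-\frac\Lambda2V(0)+X(W_x)
+\rho^{1/2}W*|\varphi|^2(x)\,.
\end{equation}
The operator $\BK$ has the same structure. With $g_p=Qc_p\varphi$ we have
$K_1=\int|g_p\rangle\langle g_p|\,d\sigma$ and
$K_2=\int g_p\otimes g_p\,d\sigma$, while
$\operatorname{Tr}K_1=\Lambda V(0)-2\mu$. Normal ordering gives
\begin{equation}\label{eq:Ksquare}
\frac12\int\Phi(g_p)^2d\sigma(p)=\BK+\frac12\operatorname{Tr}K_1
=\BK+\frac\Lambda2V(0)-\mu\,.
\end{equation}

\emph{Step 2: One fluctuation operator.}
Since $\langle\varphi,\tilde f\varphi\rangle=0$, we have
$\tilde f\varphi=Qf\varphi$ and
\[
X(f)=N^{-1/2}\big(a^*(Qf\varphi)a_0+a_0^*a(Qf\varphi)\big)
+\rho^{-1/2}\dG(Q\tilde fQ)\,.
\]
By \eqref{eq:rules}, it follows that
\begin{equation}\label{eq:X}
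X(f)U^*=U^*\big(\Phi(Qf\varphi)+r(f)\big)\quad\text{on }\cF_+\,,
\end{equation}
with the symmetric operator
\[
r(f)=a^*(Qf\varphi)(b-1)+(b-1)a(Qf\varphi)+\rho^{-1/2}\dG(Q\tilde fQ)\,.
\]
We have $0\leq1-b\leq(\cN/N)^{1/2}$ and
$\|Qf\varphi\|_2\leq\Lambda^{1/2}\|f\|_\infty$. Every unit vector $\xi_j$ in
the $j$-particle sector therefore satisfies
\begin{equation}\label{eq:r}
\|r(f)\xi_j\|\leq C\rho^{-1/2}\|f\|_\infty(j+1)\,.
\end{equation}

\emph{Step 3: The remainder.}
Both $\Phi(Qf\varphi)$ and $r(f)$ preserve $\cF_+$, so we may apply
\eqref{eq:X} twice in \eqref{eq:square}. In view of \eqref{eq:Ksquare}, this
proves \eqref{eq:G} with the banded operator
\[
R=r(W_x)+\frac12\int\big(\Phi(g_p)r(c_p)+r(c_p)\Phi(g_p)+r(c_p)^2\big)
\,d\sigma(p)\,.
\]
From \eqref{eq:Ksquare} and $\|K_1\|_\op\leq\|V\|_1\|\varphi\|_\infty^2$ we
also get
\[
\int\|\Phi(g_p)\xi_j\|^2d\sigma(p)
=2\langle\xi_j,\dG(K_1)\xi_j\rangle+\operatorname{Tr}K_1\leq C(j+\Lambda)\,.
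\]
Together with \eqref{eq:r} and the Cauchy-Schwarz inequality in $p$, this shows
that for $|l-j|\leq2$
\[
|\langle\xi_l,R\xi_j\rangle|\leq C\rho^{-1/2}(j+1)(j+\Lambda)^{1/2}
+C\rho^{-1}(j+1)^2\,,
\]
where $\xi_l,\xi_j$ are arbitrary unit vectors in their sectors. This implies
\eqref{eq:R}.
\end{proof}

\subsection{Number of Excitations}

Set $M_t=Z\cV_t^{-1}$. This map is implemented by $U_{M_t}=U_ZB_t^*$, the
transformation that appears in \eqref{eq:Psi}.

\begin{lemma}[Properties of $M_t$]\label{lem:M}
We have $\|\cV_t^{\pm1}\|_\op\leq C$ and $U_{M_t}\cF_{+,t}=\cF_{+,0}$.
Moreover, for $\xi\in D(\cN^2)$ and $0\leq q\leq2$,
\begin{equation}\label{eq:number}
\|(\cN+\Lambda)^qU_{M_t}^*\xi\|\leq C\Lambda^{q(1+2\epsilon)}\|(\cN+1)^2\xi\|\,.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:M}]
By \eqref{eq:V}, $\|A_t\|_\op\leq C$ and
$\|A_t\|_\HS\leq C\|V\|_2\|\varphi_t\|_\infty\|\varphi_t\|_2\leq C\Lambda^{1/2}$.
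The Duhamel formula
\[
\cV_t=S_t+\int_0^tS_tS_s^*A_s\cV_s\,ds
\]
and Gr\"onwall's lemma give $\|\cV_t^{-1}\|_\op=\|\cV_t\|_\op\leq C$. As $S_t$
is linear, the same formula gives $\|(\cV_t)_-\|_\HS\leq C\Lambda^{1/2}$.

By \eqref{eq:symplectic}, the antilinear part of $ZZ^*-1$ is $2Z_+Z_-^*$, and
$Z_+^*Z_+\geq1$. Hence
$\|Z_-\|_\HS\leq\|Z_+Z_-^*\|_\HS\leq C\Lambda^{1/2+\epsilon}$, and
\[
\|(M_t)_-\|_\HS=\|Z_-(\cV_t)_+^*-Z_+(\cV_t)_-^*\|_\HS
\leq C\Lambda^{1/2+\epsilon}\,.
\]
The standard bound of Lemma~\ref{lem:N} now gives \eqref{eq:number} for $q=2$.
H\"older's inequality gives the other values of $q$.

Since $A_t$ vanishes on $\BC\varphi_t$, we have $\cV_t(z\varphi_0)=z\varphi_t$
for $z\in\BC$. Thus $B_ta(\varphi_0)B_t^*=a(\varphi_t)$, and
$B_t\cF_{+,0}=\cF_{+,t}$. By Condition~\ref{con:Z}~ii), the operator
$U_Za(\varphi_0)U_Z^*=a(Z_+\varphi_0)+a^*(Z_-\varphi_0)$ vanishes on
$\cF_{+,0}$. Applying it to the vacuum and to one-particle vectors, we find
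$Z_-\varphi_0=0$ and $Z_+\varphi_0\in\BC\varphi_0$. It is therefore a nonzero
multiple of $a(\varphi_0)$, so $U_Z\cF_{+,0}=\cF_{+,0}$.
\end{proof}

\section{Flatness of the Condensate}

The mean-field potential $w_t$ carries the large factor $\rho^{1/2}$. In this
section we show that it nevertheless tends to zero on compact sets. Let
$\theta_t=\int_0^t(\int V-\mu_s)\,ds$. Then $u_t=\rme^{\rmi\theta_t}\varphi_t$
solves
\begin{equation}\label{eq:u}
\rmi\partial_tu_t=-\tfrac12\Delta u_t+\big(V*(|u_t|^2-1)\big)u_t\,.
\end{equation}

\begin{lemma}[Propagation of Flatness]\label{lem:flat}
We have $\|u_t\|_\infty\leq C$, and for all $x,y\in\BR^3$
\begin{equation}\label{eq:flat}
|u_t(y)-1|\leq C\Lambda^{-k/3}(1+|y|)^k\,,\qquad
|w_t(x)|\leq C\rho^{1/2}\Lambda^{-k/3}(1+|x|)^k\,.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Put $L=\Lambda^{1/3}$ and $V_L=L^3V(L\,\cdot)$.

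\emph{Step 1: Global bounds.}
The function $v_t(y)=\rme^{-\rmi t\int V}u_t(Ly)$ solves
\[
\rmi\partial_tv_t=-\frac{\Delta v_t}{2L^2}+(V_L*|v_t|^2)v_t\,,\qquad v_0=\eta\,.
\]
The spaces $H^l$, $l\geq2$, are algebras, and convolution with $V_L$ has norm
at most $\|V\|_1$ on them. So the cubic term is Lipschitz on balls of
$H^{k+3}$, uniformly in $L$. The equation without the Laplacian is solved by
$\tilde v_t=\eta\exp(-\rmi tV_L*|\eta|^2)$, and expanding the exponential shows
that $\|\tilde v_t\|_{H^{k+5}}\leq C$. Let $d(t)=\|v_t-\tilde v_t\|_{H^{k+3}}$.
The free evolution is unitary on $H^{k+3}$, so as long as $d\leq1$, Duhamel's
formula gives
\[
d(t)\leq CL^{-2}+C\Big|\int_0^td(s)\,ds\Big|\,.
\]
For large $L$, Gr\"onwall's lemma and continuity yield $d\leq CL^{-2}$ on all
of $[-T,T]$. Thus $\|v_t\|_{H^{k+3}}\leq C$, and by the Sobolev embedding
\begin{equation}\label{eq:derivatives}
\|\partial^\beta u_t\|_\infty\leq CL^{-|\beta|}\,,\qquad|\beta|\leq k+1\,.
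\end{equation}

\emph{Step 2: Taylor coefficients.}
Set
\[
E(t)=L^{-k}+\sum_{|\beta|<k}\big|\partial^\beta(u_t-1)(0)\big|\,.
\]
Taylor's theorem and \eqref{eq:derivatives} give
\begin{equation}\label{eq:Taylor}
|u_t(y)-1|+\big||u_t(y)|^2-1\big|\leq CE(t)(1+|y|)^k\,.
\end{equation}
Apply $\partial^\beta$, $|\beta|<k$, to \eqref{eq:u} and evaluate at the
origin. The Laplacian produces derivatives of order $|\beta|+2$. These either
occur in $E(t)$, or have order $k$ or $k+1$ and are $\cO(L^{-k})$ by
\eqref{eq:derivatives}. In the nonlinear term, each factor
$(\partial^\gamma V)*(|u_t|^2-1)(0)$ is $\cO(E(t))$ by \eqref{eq:Taylor}, and
the derivatives of $u_t$ are bounded. Hence
$|\partial_t\partial^\beta u_t(0)|\leq CE(t)$. The assumption on $\eta$ means
that $E(0)=L^{-k}$, so $E(t)\leq CL^{-k}$ by Gr\"onwall's lemma. Both bounds in
\eqref{eq:flat} now follow from \eqref{eq:Taylor}.
\end{proof}

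\section{The Infinite-Volume Limit}\label{sec:limit}

In this section we find the limit of the tracer-phonon coupling and then prove
Proposition~\ref{prop:weak}.

\subsection{The Coupling Function}

Define
\[
F_{t,x}=M_t(Q_tW_x\varphi_t)\,,\qquad
F^\infty_{t,x}=\rme^{\rmi t\omega}\tau W_x\,.
\]

\begin{lemma}[Convergence of the Coupling]\label{lem:F}
We have $\|F_{t,x}-F_{t,x}^\infty\|_2\to0$, uniformly for $|t|\leq T$ and $x$
in a compact set.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:F}]
For $s$ between $0$ and $t$, let
\[
f_s=\cos((t-s)\omega)W_x+\rmi\tau^2\sin((t-s)\omega)W_x\,.
\]
The identities $\omega\tau^2=p^2/2$ and
$(p^2/2+2(2\pi)^{3/2}\widehat V)\tau^2=\omega$ show that
\begin{equation}\label{eq:f}
\partial_sf_s=\tfrac\rmi2\Delta f_s+2V*\Im f_s\,,\qquad f_t=W_x\,.
\end{equation}
The functions $\cos(s\sqrt z)$ and $\sin(s\sqrt z)/\sqrt z$ are smooth on
$z\geq0$, with derivatives bounded locally uniformly in $s$. Taking
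$z=\omega(p)^2$, we see that both multipliers in $f_s$ are smooth with
polynomially bounded derivatives. Hence $f_s$ and $V*\Im f_s$ stay in a bounded
subset of the Schwartz space.

For $g$ in such a set, $\|(1-Q_s)g\|_2\leq C\Lambda^{-1/2}\|g\|_1$, and
$\|(u_s-1)g\|_2\leq C\Lambda^{-k/3}$ by Lemma~\ref{lem:flat}. Since
\eqref{eq:scaling} forces $k\geq5$, we obtain
\begin{equation}\label{eq:local}
\|(1-Q_su_s)g\|_2+\|(1-\overline{u_s}Q_s)g\|_2
+\big\|\big(V*(|u_s|^2-1)\big)g\big\|_2\leq C\Lambda^{-1/2}\,.
\end{equation}
It follows that $\rme^{-\rmi\theta_s}f_s$ almost solves \eqref{eq:V}. Indeed,
by \eqref{eq:f},
\begin{align*}
\rme^{\rmi\theta_s}(\partial_s+\rmi h_s-A_s)(\rme^{-\rmi\theta_s}f_s)
={}&\rmi\big(V*(|u_s|^2-1)\big)f_s+2(1-Q_su_s)\,V*\Im f_s\\
&+2Q_su_s\,V*\Im\big((1-\overline{u_s}Q_s)f_s\big)\,,
\end{align*}
which is $\cO(\Lambda^{-1/2})$ in $L^2$. Also
$Q_tW_x\varphi_t=\rme^{-\rmi\theta_t}f_t+\cO(\Lambda^{-1/2})$ by
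\eqref{eq:local}. Duhamel's formula and $\|\cV_s^{-1}\|_\op\leq C$ now give
\[
\|\cV_t^{-1}(Q_tW_x\varphi_t)-f_0\|_2\leq C\Lambda^{-1/2}\,,
\quad\text{so}\quad
\|F_{t,x}-Zf_0\|_2\leq C\Lambda^{\epsilon-1/2}\to0\,.
\]
Finally, $f_0=\Re g+\rmi\tau^2\Im g$ with $g=\rme^{\rmi t\omega}W_x$, so
$Zf_0\to\tau g=F^\infty_{t,x}$ by Condition~\ref{con:Z}~iii). These vectors $g$
form a compact subset of $L^2$, and on such a set strong convergence is uniform
by the Banach-Steinhaus theorem.
\end{proof}

\subsection{The Limiting Equation}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
Let $\Pi=\Gamma(Q_0)$ be the projection onto $\cF_{+,0}$, and set
\[
\psi_t=\rme^{-\rmi tH_\rho}\psi_0^\Lambda\,,\qquad
\chi_t=\rme^{\rmi t\dG(\omega)}\chi\,,\qquad
\xi_t=U_{M_t}^*\Pi\chi_t\,.
\]
By Lemma~\ref{lem:M}, $\xi_t$ takes values in $\cF_{+,t}\cap D(\cN^2)$, and
\begin{equation}\label{eq:Pi}
\Pi U_{M_t}U_t\psi_t=U_{M_t}U_t\psi_t\,.
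\end{equation}

\emph{Step 1: The time derivative.}
From \eqref{eq:U} and $\varphi_t=S_t\varphi_0$ we get
$U_t^*=\Gamma(S_t)U_0^*\Gamma(S_t)^*$. With \eqref{eq:Pi}, this gives
\begin{equation}\label{eq:pairing}
\langle\chi,\Psi_t\rangle=\rme^{\rmi\nu_t}\langle\xi_t,U_t\psi_t\rangle
=\rme^{\rmi\nu_t}\big\langle U_0^*\Gamma(S_t)^*\xi_t,\,
\Gamma(S_t)^*\psi_t\big\rangle\,.
\end{equation}
In each particle sector, the Bogoliubov equation takes the form
\[
\Gamma(S_t)^*B_t\xi=\xi-\rmi\int_0^t\Gamma(S_s)^*\BK_sB_s\xi\,ds\,.
\]
This extends from the form domain to all $\xi\in\cF$, because $\BK_s$ followed
by the projection onto a sector is bounded and norm continuous in $s$. As
$U_0^*$ involves only finitely many sectors, we conclude that
\[
\rmi\partial_t\,U_0^*\Gamma(S_t)^*\xi_t
=\Gamma(S_t)^*U_t^*\big(\BK_t\xi_t-U_{M_t}^*\Pi\,\dG(\omega)\chi_t\big)\,.
\]
This derivative exists and is continuous in $H^2(\BR^3_x,L^2_{\rm s})$, since
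$\chi\in\cD$. In the dual space $H^{-2}(\BR^3_x,L^2_{\rm s})$ we have
\[
\rmi\partial_t\,\Gamma(S_t)^*\psi_t
=\Gamma(S_t)^*\Big(-\frac{\Delta_x}{2m}+G_t\Big)\psi_t\,.
\]
We may thus differentiate \eqref{eq:pairing}. When we insert \eqref{eq:G}, the
terms $\BK_t$ and $\dot\nu_t$ cancel, and we are left with
\[
\rmi\partial_t\langle\chi,\Psi_t\rangle
=\rme^{\rmi\nu_t}\big\langle U_{M_t}^*\big(\Pi H_0\chi_t
+\Phi(F_{t,x})\Pi\chi_t\big)+(w_t+R_t)\xi_t,\,U_t\psi_t\big\rangle\,.
\]
On the other hand, \eqref{eq:HBF} and \eqref{eq:Psi} give
\[
\langle\HBF\chi,\Psi_t\rangle
=\rme^{\rmi\nu_t}\big\langle U_{M_t}^*\big(H_0\chi_t
+\Phi(F^\infty_{t,x})\chi_t\big),\,U_t\psi_t\big\rangle\,.
\]
The terms with $H_0$ agree by \eqref{eq:Pi}. Since $\|\psi_t\|\leq C$, the two
expressions differ by at most a constant times
\begin{equation}\label{eq:errors}
\|\Phi(F_{t,x}-F^\infty_{t,x})\Pi\chi_t\|
+\|\Phi(F^\infty_{t,x})(1-\Pi)\chi_t\|+\|w_t\chi\|+\|R_t\xi_t\|\,.
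\end{equation}

\emph{Step 2: The four errors.}
The vectors $\chi_t$, $|t|\leq T$, form a compact set that does not depend on
$\Lambda$. They have a common compact support in $x$ and a common bound on the
particle number, and $\Pi$ preserves both properties.

The first term of \eqref{eq:errors} therefore tends to zero by
Lemma~\ref{lem:F}. For the second, the bound
$\|(1-Q_0)g\|_2\leq C\Lambda^{-1/2}\|g\|_1$ shows that $Q_0\to1$, and hence
$\Pi\to1$, strongly; moreover $\|F^\infty_{t,x}\|_2\leq\|W\|_2$. The third term
is at most $C\rho^{1/2}\Lambda^{-k/3}$ by Lemma~\ref{lem:flat}. For the last
one, \eqref{eq:R} and \eqref{eq:number} give
\[
\|R_t\xi_t\|\leq C\Big(\frac{\Lambda^{3+6\epsilon}}\rho\Big)^{1/2}
+C\,\frac{\Lambda^{2+4\epsilon}}\rho\,.
\]
In view of \eqref{eq:scaling}, all four terms tend to zero, uniformly for
$|t|\leq T$.
\end{proof}

\appendix

\section{The Number Operator under a Bogoliubov Transformation}

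The following bound is well known, see e.g.\ \cite[Lemma~4.4]{BPPS22}. We
include the proof for completeness.

\begin{lemma}[Transformed Number Operator]\label{lem:N}
Let $U_M$ implement the Bogoliubov map $M$, and set $\kappa=1+\|M_-\|_\HS^2$.
There is a universal constant $C$ such that, for all $\xi\in D(\cN^2)$,
\[
\|(\cN+1)^2U_M^*\xi\|\leq C\kappa^2\|(\cN+1)^2\xi\|\,.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:N}]
Write $\cN=\sum_la^*(e_l)a(e_l)$ with an orthonormal basis $(e_l)$ of $L^2$. As
a quadratic form, $\cN_M=U_M(\cN+1)U_M^*$ equals
\[
1+\sum_l\|M_-e_l\|^2+\dG(M_+M_+^*+M_-M_-^*)
+\sum_l\big(a^*(M_+e_l)a^*(M_-e_l)+\mathrm{h.c.}\big)\,.
\]
By \eqref{eq:symplectic}, $\|M_\pm\|_\op^2\leq\kappa$. The pair kernel
$\sum_lM_+e_l\otimes M_-e_l$ has norm at most
$\|M_+\|_\op\|M_-\|_\HS\leq\kappa$. So the displayed operator is banded, with
norm at most $C\kappa(j+1)$ on the $j$-particle sector. This bound and its
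analogue for $M^{-1}$ show that $U_M$ maps $D(\cN^{1/2})$ onto itself, so the
formula for $\cN_M$ holds as an operator identity on $D(\cN)$. Using the sector
bound twice, we get
\[
\|\cN_M^2\xi\|\leq C\kappa\|(\cN+1)\cN_M\xi\|
\leq C\kappa^2\|(\cN+1)^2\xi\|\,.\qedhere
\]
\end{proof}

\end{document}
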